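\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Subordinated nonlinear semigroups]{Maximal monotonicity, ultracontractivity and Sobolev inequalities for subordinated nonlinear semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fractional power $A^\alpha$ obtained by subordinating a nonlinear nonexpansive semigroup is shown to be maximal monotone, with $D(A)$ as a core. The subordinated semigroup is therefore unique, and it is given by a product formula. The same holds for a wide class of Bernstein functions, and we prove that the Markov property and ultracontractive bounds are inherited. For Markov gradient flows we then show, with no homogeneity assumption, that a single $\rL^\ell$--$\rL^r$ bound of power type, ultracontractivity, a Nash inequality and a Sobolev inequality for $A^\alpha$ are equivalent, and that their validity does not depend on $\alpha$. For operators of $p$-Laplacian type these properties characterize hypercontractivity in the sense of Cipriani and Grillo.
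\end{abstract}
\maketitle

\section{Introduction}
The work of Nash \cite{N} and Gross \cite{Gr} led to a dictionary between the smoothing properties of a linear Markov semigroup and functional inequalities for its generator $A$; see \cite{D}. This dictionary is compatible with subordination. By a theorem of Phillips \cite{Ph}, the subordinated generator $f(A)$ is given by an integral formula on the core $D(A)$. Nash inequalities pass from $A$ to $A^\alpha$ by Bendikov and Maheux \cite{BM}, and to $f(A)$ by Schilling and Wang \cite{SW} and Gentil and Maheux \cite{GM}. For self-adjoint $A$ the spectral theorem gives a converse.

For nonlinear semigroups, the passage from functional inequalities to smoothing is treated systematically by Coulhon and Hauer \cite{CH}; see also Chill and Claus \cite{CC}. Results in both directions for porous medium equations are due to Bonforte and Endal \cite{BE}. Hauer, He and Liu \cite{HHL} construct fractional powers of monotone operators through an extension problem, an approach different from the one studied here.

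Our starting point is the paper of Cipriani and Grillo \cite{CG}. They deduce Nash inequalities from hypercontractivity when the generator is subhomogeneous. They also average a nonlinear semigroup $\{T_t\}$ against the $\alpha$-stable laws, and show that the derivative at $t=0$ of the resulting family $\{S_t\}$ defines the monotone operator
\[
A^\alpha u=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{u-T_su}{s^{1+\alpha}}\,\rd s,\qquad u\in D(A).
\]
Their final theorem derives a Nash inequality for $A^\alpha$ when $A$ is a generalized $p$-Laplacian with hypercontractive semigroup. However, $\{S_t\}$ is in general not a semigroup. The subordinated semigroup of \cite[Theorem 4.5]{CG} is generated by an unspecified maximal monotone extension of $A^\alpha$, and the smoothing bounds of \cite[Section 5]{CG} are proved for $\{S_t\}$ only.

Our first aim is a nonlinear version of Phillips' theorem. We show that the extension is unique and single-valued, that it is minus the derivative of $S_t$ at $0$ on the natural domain of that derivative, and that it generates $\lim_n(S_{t/n})^n$. The linear proof uses the fact that $A$ commutes with $S_t$, which fails here. We replace commutation by an inequality: two averages of $u-T_su$ against nonincreasing densities always have nonnegative scalar product.

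Our second aim is to turn the implications of \cite{CG} into equivalences. Let $A$ be the subgradient of a nonlinear Dirichlet form which is homogeneous of degree $p>2$, let $0<\alpha<1$, and put $q=2+\alpha(p-2)$. We prove that $\{T_t\}$ is hypercontractive of dimension $d$ \emph{if and only if} the subordinated semigroup itself satisfies
\begin{equation}\label{introU}
\|T^\alpha_tu\|_\infty\le C\,t^{-\frac{d}{\alpha(p+d(p-2))}}\|u\|_1^{\frac{p}{p+d(p-2)}},
\end{equation}
and, when $\alpha p<d$, if and only if
\begin{equation}\label{introS}
\|u\|_{qd/(d-\alpha p)}^q\le C\,(A^\alpha u,u).
\end{equation}
This follows from a theorem in which no homogeneity or subhomogeneity is assumed.

The paper is arranged as follows. Section 2 collects tools, mostly known, on smoothing bounds. In section 3 we identify the subordinated generator: see Theorem \ref{phillips}. In section 4 we transfer ultracontractive bounds with arbitrary time profile: see Theorem \ref{ultra}. Section 5 contains the equivalences: see Theorem \ref{main} and Corollary \ref{homog}.

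\section{Smoothing bounds for nonlinear Markov semigroups}
Let $(X,m)$ be a $\sigma$-finite measure space. All functions $u,v$ belong to the real space $\rL^2=\rL^2(X,m)$; their other norms may be infinite. The letters $C,c$ denote positive constants independent of these functions and of time.

By a \emph{semigroup} we mean a strongly continuous semigroup $\{T_t\}_{t\ge0}$ of nonexpansive maps of $\rL^2$. We use the following facts from \cite[Chapters III, IV]{B}. Such a semigroup has a densely defined maximal monotone generator $A$, with principal section $A^\circ$. For $u\in D(A)$ the orbit $T_tu$ stays in $D(A)$, is Lipschitz with constant $\|A^\circ u\|_2$, and has right derivative $-A^\circ T_tu$ at every $t\geq0$.

We call $\{T_t\}$ a \emph{gradient flow} if $A=\partial\E$, where $\E:\rL^2\to[0,\infty]$ is convex, lower semicontinuous and densely defined, and $\E(0)=0$. Then $\E(T_tu)$ is finite and nonincreasing for $t>0$. Integrating $\frac12\frac{\rd}{\rd t}\|T_tu-v\|_2^2\le\E(v)-\E(T_tu)$ gives
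\begin{equation}\label{evi}
\|T_tu-v\|_2^2+2t\,\E(T_tu)\le\|u-v\|_2^2+2t\,\E(v),\qquad t>0.
\end{equation}

\begin{defn}
A semigroup is \emph{Markov} if $T_t0=0$ and $\|T_tu-T_tv\|_\ell\le\|u-v\|_\ell$ for all $t\ge0$, $u,v\in\rL^2$ and $1\le\ell\le\infty$. (We shall not need preservation of order.)
\end{defn}

\begin{ex}
Every densely defined nonlinear Dirichlet form with $\E(0)=0$ generates a Markov gradient flow; see \cite{CG1} and \cite[Section 2]{CC}. This includes the energies $\int|\nabla u|^p\,\rd m$ of \cite{CG}.
\end{ex}

For $k\ge0$ put $[u]_k={\rm sign}(u)(|u|-k)_+$. Since $\|u-[u]_k\|_\infty\le k$, a Markov semigroup satisfies
\begin{equation}\label{shift}
\|T_tu-T_t(v+[u-v]_k)\|_\infty\le k.
\end{equation}
Hence $|[T_tu-T_tv]_k|\le|T_t(v+[u-v]_k)-T_tv|$, and so
\begin{equation}\label{level}
\|[T_tu-T_tv]_k\|_\ell\le\|[u-v]_k\|_\ell .
\end{equation}

\begin{defn}\label{smooth}
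Let $\kappa,\delta>0$ and $1\le\ell<r\le\infty$. A semigroup is \emph{$(\kappa,\delta)$-smoothing from $\rL^\ell$ to $\rL^r$} if, whenever $t>0$ and $\|u\|_\ell\le M$,
\[
\|T_tu\|_r\le C\,M^{\ell/r}L_\ell(t,M)^{1-\ell/r},\qquad
L_\ell(t,M):=\left(M^{\ell\delta}/t\right)^{\frac1{\kappa+(\ell-1)\delta}}.
\]
\end{defn}

For $(\ell,r)=(1,\infty)$ this reads $t\|T_tu\|_\infty^\kappa\le C\|u\|_1^\delta$. Every bound $\|T_tu\|_r\le Ct^{-a}\|u\|_2^\beta$ with $a>0$ and $2/r<\beta<2-2/r$ is of the above form, with $2a\delta=\beta-2/r$ and $2a\kappa=2-2/r-\beta$.

The next lemma is a variant of the extrapolation theorems of \cite{CH}. We include a proof, which combines De Giorgi's level sets with Coulhon's extrapolation argument.

\begin{lem}\label{extra}
If a Markov semigroup is $(\kappa,\delta)$-smoothing for one pair $(\ell,r)$, then it is so for all pairs.
\end{lem}
\begin{proof}
We first pass from $(\ell,r)$, $r<\infty$, to $(\ell,\infty)$. Let $\|[u]_k\|_\ell\le M$. By \eqref{shift} with $v=0$,
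\[
\|[T_tu]_{k+h}\|_\ell^\ell\le\|[T_t[u]_k]_h\|_\ell^\ell\le h^{\ell-r}\|T_t[u]_k\|_r^r\le CM^\ell\big(L_\ell(t,M)/h\big)^{r-\ell}.
\]
Thus $\|[T_tu]_{k+h}\|_\ell\le M/2$ for $h=C_1L_\ell(t,M)$, with $C_1$ large. Iterate from $k=0$ with the time steps $t_j=t/((j+1)(j+2))$, $j\ge0$, whose sum is $t$. By \eqref{level} we obtain
\[
\|T_tu\|_\infty\le C_1\sum_{j\ge0}L_\ell(t_j,2^{-j}M)=CL_\ell(t,M).
\]

Next we pass to $(1,\infty)$. Let $u\in\rL^1\cap\rL^\infty$, $y(t)=t\|T_tu\|_\infty^\kappa$ and $b=(\ell-1)\delta/\kappa$. Applying the last bound to $T_tu$, and using $\|T_tu\|_\ell^\ell\le\|u\|_1\|T_tu\|_\infty^{\ell-1}$, we get $y(2t)^{1+b}\le C\|u\|_1^\delta\,y(t)^b$. The supremum of $y$ over a bounded interval $(0,t_0]$ is finite, hence at most $C\|u\|_1^\delta$. Truncation and continuity in $\rL^2$ remove the condition $u\in\rL^\infty$.

Finally, take any $\ell\in[1,\infty)$ and $\|u\|_\ell\le M$. Then $\|[u]_k\|_1\le k^{1-\ell}M^\ell$, so \eqref{shift} gives
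\[
\|T_tu\|_\infty\le k+Ct^{-1/\kappa}(k^{1-\ell}M^\ell)^{\delta/\kappa}.
\]
The choice $k=L_\ell(t,M)$ settles $(\ell,\infty)$, and H\"older's inequality settles $(\ell,r)$.
\end{proof}

From now on we omit the pair $(\ell,r)$. Part (i) below is Nash's argument \cite{N}, and (iii) adapts its usual linear converse; compare \cite{BE}.

\begin{lem}\label{nash}
Let $\{T_t\}$ be Markov, and consider the inequality
\begin{equation}\label{N}
\|u\|_2^{2+2\kappa}\le C\,(A^\circ u,u)\,\|u\|_1^{\kappa+\delta},\qquad u\in D(A)\cap\rL^1.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{N} holds, then $\{T_t\}$ is $(\kappa,\delta)$-smoothing.
\item[(ii)] If $\{T_t\}$ is $(\kappa,\delta)$-smoothing and $0\ne u\in\rL^1\cap\rL^2$, then $\|T_tu\|_2\le\frac12\|u\|_2$ for all $t\ge t_u:=C\|u\|_1^{\kappa+\delta}\|u\|_2^{-2\kappa}$.
\item[(iii)] A $(\kappa,\delta)$-smoothing gradient flow satisfies \eqref{N}.
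\end{itemize}
\end{lem}
\begin{proof}
(i) For $0\neq u\in D(A)\cap\rL^1$, the function $y(t)=\|T_tu\|_2^2$ satisfies $y'\le-c\,y^{1+\kappa}\|u\|_1^{-\kappa-\delta}$ a.e. Hence
\begin{equation}\label{12}
t\,\|T_tu\|_2^{2\kappa}\le C\|u\|_1^{\kappa+\delta},
\end{equation}
which is Definition \ref{smooth} for the pair $(1,2)$. A closed convex set invariant under the semigroup is invariant under the resolvents \cite[Proposition 4.5]{B}. So $\|(I+\lambda A)^{-1}u\|_1\le\|u\|_1$, and letting $\lambda\to0$ extends \eqref{12} to all $u$.

(ii) This follows from \eqref{12}.

(iii) By (ii) and \eqref{evi} with $v=u$,
\[
\tfrac14\|u\|_2^2\le\|u-T_{t_u}u\|_2^2\le2t_u\E(u)\le2t_u(A^\circ u,u).\qedhere
\]
\end{proof}

\section{The generator of a subordinated nonlinear semigroup}
In this section only the Hilbert space structure of $\rL^2$ is used, and we write $\|\cdot\|$ for its norm. As in \cite{CG}, we assume that one orbit of $\{T_t\}$, hence every orbit, is bounded. Consider a Bernstein function
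\[
f(x)=\int_{(0,\infty)}(1-e^{-sx})\,\nu(\rd s),\qquad\int_{(0,\infty)}(s\wedge1)\,\nu(\rd s)<\infty .
\]
Let $\mu_t$ be the probability measure with Laplace transform $e^{-tf}$, and put $S_tu=\int T_su\,\mu_t(\rd s)$. We assume throughout that one of the following holds:
\begin{itemize}
\item[(a)] $\nu$ has a nonincreasing density $\rho$, and $\{T_t\}$ is arbitrary;
\item[(b)] $\{T_t\}$ is a gradient flow, and $\nu$ is arbitrary.
\end{itemize}
Case (a) contains $f(x)=x^\alpha$, $0<\alpha<1$, for which $\rho(s)=\alpha s^{-1-\alpha}/\Gamma(1-\alpha)$.

In case (a) we call a finite positive measure on $(0,\infty)$ \emph{admissible} if it has a nonincreasing density. In case (b) all finite positive measures are admissible. For admissible $\sigma$ put
\[
B_\sigma u=\int(u-T_su)\,\sigma(\rd s),\qquad u\in\rL^2 .
\]
This operator is Lipschitz and monotone, because each $I-T_s$ is.

Acute angle conditions are a classical tool for sums of monotone operators \cite{BCP}. The point of the next lemma is that here they hold automatically.

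\begin{lem}\label{angle}
Let $\sigma_1,\sigma_2$ be admissible. Then
\begin{itemize}
\item[(i)] $(B_{\sigma_1}u,B_{\sigma_2}u)\ge0$ for all $u\in\rL^2$;
\item[(ii)] $(w,B_{\sigma_1}u)\ge0$ for all $u\in D(A)$ and $w\in Au$.
\end{itemize}
\end{lem}
\begin{proof}
Put $G(s)=\|u-T_su\|^2$, so that
\begin{equation}\label{polar}
2(u-T_ru,u-T_su)=G(r)+G(s)-\|T_ru-T_su\|^2 .
\end{equation}
In case (a) let $\rho_1,\rho_2$ be the densities. For $r>s$ we have $\|T_ru-T_su\|^2\le G(r-s)$ and $\rho_1(r)\le\rho_1(r-s)$. Therefore
\[
\iint_{r>s}\|T_ru-T_su\|^2\rho_1(r)\rho_2(s)\,\rd r\,\rd s\le\int_0^\infty\!\!\int_0^\infty G(h)\rho_1(h)\rho_2(s)\,\rd h\,\rd s .
\]
The right side is the integral of the term $G(r)$ of \eqref{polar}. By symmetry, the region $r<s$ is controlled by the term $G(s)$. This proves (i). Next, monotonicity of $A$ gives, for a.e.\ $s$,
\[
\tfrac12G'(s)=(A^\circ T_su,u-T_su)\le(w,u-T_su).
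\]
So $\int_0^t(w,u-T_su)\,\rd s\ge0$ for all $t$. Each set $\{\rho_1>y\}$, $y>0$, is empty or a bounded interval with left endpoint $0$, and integration in $y$ gives (ii).

In case (b) let $0<r\le s$. By \eqref{evi} with $t=r$ and $v=T_su$ we have $\|T_ru-T_su\|^2\le G(s)$; this is the known self-contractedness of convex gradient flows \cite{DLS}. So \eqref{polar} is nonnegative. Finally, $(w,u-T_su)\ge\E(u)-\E(T_su)\ge0$.
\end{proof}

For $\eps>0$ let $\nu_\eps$ have density $\rho\wedge\rho(\eps)$ in case (a), and let it be the restriction of $\nu$ to $[\eps,\infty)$ in case (b). Then $\nu_\eps=\nu$ on $[\eps,\infty)$ and $\nu_\eps\uparrow\nu$ as $\eps\downarrow0$. Both $\nu_\eps$ and $\nu_{\eps'}-\nu_\eps$, $\eps'<\eps$, are admissible. We write $B_\eps=B_{\nu_\eps}$ and define
\[
f(A)u:=\lim_{\eps\downarrow0}B_\eps u
\]
for all $u$ such that the limit exists in norm. Since $\|u-T_su\|\le s\|A^\circ u\|$, the domain contains $D(A)$. The restriction of $f(A)$ to $D(A)$ is the operator $Bu=\int(u-T_su)\,\nu(\rd s)$, and
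\begin{equation}\label{err}
\|Bu-B_\eps u\|\le\omega(\eps)\|A^\circ u\|,\qquad\omega(\eps):=\int_{(0,\eps)}s\,\nu(\rd s)\to0 .
\end{equation}
For $f(x)=x^\alpha$, $B$ is the operator of \cite[Theorem 4.5]{CG}.

\begin{lem}\label{domain}
One has $u\in D(f(A))$ if and only if $\sup_\eps\|B_\eps u\|<\infty$. In that case the supremum equals $\|f(A)u\|$.
\end{lem}
\begin{proof}
For $\eps'<\eps$, Lemma \ref{angle}(i) gives $(B_\eps u,B_{\eps'}u-B_\eps u)\ge0$, that is,
\[
\|B_{\eps'}u-B_\eps u\|^2\le\|B_{\eps'}u\|^2-\|B_\eps u\|^2 .
\]
So $\|B_\eps u\|$ increases as $\eps\downarrow0$, and $B_\eps u$ is Cauchy if it is bounded.
\end{proof}

\begin{lem}\label{range}
For every $\lambda>0$ the set $(I+\lambda B)D(A)$ is dense.
\end{lem}
\begin{proof}
It suffices to approximate a given $g\in D(A)$. Let $0<\eta\le1$ and choose $\eps$ with $\omega(\eps)\le\eta$. The sum of a maximal monotone operator and an everywhere defined Lipschitz monotone one is maximal monotone \cite[Lemme 2.4]{B}. Hence there are $u\in D(A)$ and $w\in Au$ with
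\[
u+\eta w+\lambda B_\eps u=g .
\]
The resolvent of $\eta A+\lambda B_\eps$ is nonexpansive, so
\[
\|u-g\|\le\|\eta A^\circ g+\lambda B_\eps g\|\le\|A^\circ g\|+\lambda\|Bg\|=:R .
\]
Take the scalar product of the equation with $w$. By Lemma \ref{angle}(ii) and the monotonicity of $A$,
\[
\eta\|w\|^2\le(w,g-u)\le(A^\circ g,g-u)\le R^2 .
\]
Since $\|A^\circ u\|\le\|w\|$, \eqref{err} now gives
\[
\|u+\lambda Bu-g\|\le(\eta+\lambda\omega(\eps))\|w\|\le(1+\lambda)R\sqrt\eta .
\]
Let $\eta\to0$.
\end{proof}

For $f(x)=x^\alpha$ the following lemma is contained in \cite[Theorem 4.5]{CG}.

\begin{lem}\label{deriv}
If $u\in D(A)$, then $(u-S_tu)/t\to Bu$ as $t\downarrow0$.
\end{lem}
\begin{proof}
Put $\pi_t=t^{-1}(1-e^{-s})\mu_t(\rd s)$ and $\pi=(1-e^{-s})\nu(\rd s)$. For $x\ge0$, the Laplace transform $(e^{-tf(x)}-e^{-tf(x+1)})/t$ of $\pi_t$ tends to $f(x+1)-f(x)$, which is that of $\pi$. None of these measures charges $0$, so $\pi_t\to\pi$ weakly on $(0,\infty)$. The function $\psi(s)=(u-T_su)/(1-e^{-s})$ is bounded and continuous there. Product measures converge weakly as well, whence
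\[
\Big\|\frac{u-S_tu}t-Bu\Big\|^2=\iint(\psi(r),\psi(s))\,(\pi_t-\pi)(\rd r)\,(\pi_t-\pi)(\rd s)\to0 .\qedhere
\]
\end{proof}

\begin{thm}\label{phillips}(Nonlinear Phillips theorem).
Assume {\rm(a)} or {\rm(b)}.
\begin{itemize}
\item[(i)] The single-valued operator $f(A)$ is maximal monotone, and its graph is the norm closure of the graph of $B$. In particular it is the only maximal monotone extension of $B$.
\item[(ii)] Let $\{T^f_t\}$ and $\{T^{f,\eps}_t\}$ be the semigroups with generators $f(A)$ and $B_\eps$. Then
\[
T^f_tu=\lim_{\eps\downarrow0}T^{f,\eps}_tu=\lim_{n\to\infty}(S_{t/n})^nu,\qquad u\in\rL^2,\ t\ge0 .
\]
\item[(iii)] If $f(x)=x^\alpha$, $0<\alpha<1$, then $\lim_{t\downarrow0}(u-S_tu)/t$ exists exactly when $u\in D(f(A))$, and it equals $f(A)u$.
\end{itemize}
\end{thm}
\begin{proof}
(i) The closure $\overline B$ is closed and monotone, so $I+\overline B$ has closed range. By Lemma \ref{range} it is onto, and $\overline B$ is maximal monotone by Minty's theorem. The operator $f(A)$ is monotone and extends $B$. Each point of its graph is therefore monotonically related to $\overline B$, and $f(A)\subset\overline B$.

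Conversely, let $u_n\in D(A)$, $u_n\to u$ and $Bu_n\to z$. By Lemma \ref{domain}, $\|B_\eps u\|=\lim_n\|B_\eps u_n\|\le\|z\|$, and so $u\in D(f(A))$. The operator $B-B_\eps$ is monotone on $D(A)$, because $\nu-\nu_\eps\ge0$. Thus for $v\in D(A)$
\[
\big(Bu_n-B_\eps u_n-(Bv-B_\eps v),\,u_n-v\big)\ge0 .
\]
Letting $n\to\infty$ and then $\eps\to0$ gives $(z-f(A)u,u-v)\ge0$. Since $D(A)$ is dense, $z=f(A)u$. Uniqueness follows because maximal monotone operators are closed.

(ii) We use the nonlinear Trotter and Chernoff theorems of Brezis and Pazy \cite[Section 3]{BP}, in the following form. Let $H$ be densely defined and maximal monotone. If maximal monotone, everywhere defined operators $H_h$ satisfy $(I+\lambda H_h)^{-1}g\to(I+\lambda H)^{-1}g$ as $h\downarrow0$, for all $g$ and $\lambda>0$, then their semigroups converge pointwise to that of $H$. If moreover $H_h=(I-F_h)/h$ with $F_h$ nonexpansive, then $(F_{t/n})^n$ has the same limit.

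Take $H=f(A)$, and $H_h=B_h$ or $H_h=(I-S_h)/h$. For $g=v+\lambda Bv$ with $v\in D(A)$,
\[
\|(I+\lambda H_h)^{-1}g-v\|\le\lambda\|H_hv-Bv\|\to0
\]
by \eqref{err} or Lemma \ref{deriv}. Such $g$ are dense and the resolvents are nonexpansive, so the hypothesis holds.

(iii) The density of $\mu_t$ is $g_t(s)=t^{-1/\alpha}g(st^{-1/\alpha})$. The function $g$, extended by zero, is smooth on $\mathbb R$, since its Fourier transform decays rapidly. By \cite{P},
\[
g(s)=\frac1\pi\sum_{n\ge1}\frac{(-1)^{n+1}}{n!}\Gamma(1+n\alpha)\sin(\pi n\alpha)\,s^{-1-n\alpha},\qquad s>0,
\]
and the first term is $\rho(s)$. Hence $\chi:=g'/\rho'$ is an entire function of $s^{-\alpha}$ with $\chi(\infty)=1$. Also $\chi(0+)=0$, and $\chi'$ is bounded near $0$. So $\chi'\in\rL^1(0,\infty)$ and $\int\chi'=1$. Moreover
\[
g(s)=\int_0^\infty\big(\rho(s)\wedge\rho(\eps)\big)\chi'(\eps)\,\rd\eps ,
\]
because both sides vanish at infinity and have derivative $\rho'\chi$. The mass of $\nu_\eps$ is $C\eps^{-\alpha}$, which is integrable against $|\chi'|$. Scaling and Fubini's theorem therefore give
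\[
\frac{u-S_tu}t=\int_0^\infty B_{\eps t^{1/\alpha}}u\;\chi'(\eps)\,\rd\eps .
\]
For $u\in D(f(A))$ this tends to $f(A)u$, by Lemma \ref{domain} and dominated convergence. The operator $\lim_t(I-S_t)/t$ is thus a monotone extension of $f(A)$, and by (i) the two coincide.
\end{proof}

\begin{rem}
If both (a) and (b) are dropped, the limit of the truncated integrals need not be maximal monotone, even for a linear semigroup. Let $T_s$ be multiplication by $e^{-isy}$ on the real Hilbert space $\rL^2(\mathbb R;\mathbb C)$, and let $f_\eps$ be the Bernstein function of $\nu|_{[\eps,\infty)}$. Maximality would force the limit to be multiplication by $f(iy)$ on its full domain. The uniform boundedness principle would then give $|f_\eps(iy)|\le C(1+|f(iy)|)$ for all $\eps,y$.

Now let $\nu$ have atoms of mass $c_k$ at $a_k=c_k^{-1/2}/y_k$ and at $b_k=2\pi/y_k-a_k$. Choose $c_k\ge1$ with $\sum_{j<k}c_j=o(\sqrt{c_k})$, and then $y_k$ with $b_{k+1}<a_k$ and $y_k\sum_{j>k}c_j/y_j\le1$. Then $|f(iy_k)|\le4\sum_{j<k}c_j+1+2\pi=o(\sqrt{c_k})$, whereas $|f_{b_k}(iy_k)|\sim\sqrt{c_k}$. We do not know whether the closure $\overline B$ is always maximal monotone.
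\end{rem}

\section{From ultracontractivity of a semigroup to that of its subordinates}
In the linear case $T^f_t=S_t$, and ultracontractive bounds are transferred by integration against $\mu_t$. Here we must argue on the evolution equation. We keep assumption (a) or (b), and suppose that $\{T_t\}$ is Markov.

\begin{lem}\label{markov}
The semigroups $\{T^f_t\}$ and $\{T^{f,\eps}_t\}$ are Markov.
\end{lem}
\begin{proof}
The norms $\|\cdot\|_\ell$ are convex and lower semicontinuous on $\rL^2$. So $S_t$, which fixes $0$, is nonexpansive for each of them, and so is $\lim_n(S_{t/n})^n$. The same applies with $\nu_\eps$ in place of $\nu$.
\end{proof}

Assume now that $\nu$ has infinite mass, and for $\lambda>0$ put
\[
\tau(\lambda)=\max\{s>0:\nu([s,\infty))\ge\lambda\}.
\]
Let $V$ be either $\{0\}$ or $\rL^2$. Suppose that, for some $\ell\in[1,\infty)$, $\gamma>0$ and some finite nonincreasing function $K$,
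\begin{equation}\label{K}
\|T_su-T_sv\|_\infty\le K(s)\|u-v\|_\ell^\gamma,\qquad s>0,\ u\in\rL^2,\ v\in V .
\end{equation}
Put $\gamma_0=\gamma\wedge1$. We shall construct time-dependent levels above which the solution decays at prescribed exponential rates.

\begin{lem}\label{levels}
Let $u\in\rL^2$, $v\in V$, $M=\|u-v\|_\ell<\infty$ and $0=\lambda_{-1}<\lambda_0<\lambda_1<\cdots$. Define $k_{-1}=0$ and, for $j\ge0$,
\[
\psi_j(t)=K(\tau(\lambda_j))M^\gamma e^{-\gamma_0\lambda_{j-1}t},\qquad
k_j'=\lambda_j(k_{j-1}+\psi_j-k_j),\quad k_j(0)=0 .
\]
Then $\|[T^f_tu-T^f_tv]_{k_j(t)}\|_\ell\le Me^{-\lambda_jt}$ for all $t\ge0$ and $j\ge-1$.
\end{lem}
\begin{proof}
The functional $N(z,k)=\|[z]_k\|_\ell$ is convex, positively homogeneous and lower semicontinuous on $\rL^2\times[0,\infty)$. By Theorem \ref{phillips}(ii) it suffices to fix $J$ and $\eps\le\tau(\lambda_J)$, and to prove the bound for $T^{f,\eps}_t$ and $j\le J$. Put
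\[
u_t=T^{f,\eps}_tu,\qquad v_t=T^{f,\eps}_tv\in V,\qquad n_j(t)=N(u_t-v_t,k_j(t)).
\]
By Lemma \ref{markov}, $n_j\le M$. This gives the case $j=-1$. Assume the bound for $j-1$.

Let $\Lambda$ be the mass of $\nu_\eps$. Write $\nu_\eps=\nu'+\nu''$ with positive measures, where $\nu'$ has mass $\lambda_j$ and is carried by $[\tau(\lambda_j),\infty)$. Variation of constants gives
\begin{align*}
u_t-v_t&=e^{-\Lambda t}(u-v)+\int_0^te^{-\Lambda(t-\xi)}\int(T_su_\xi-T_sv_\xi)\,(\nu'+\nu'')(\rd s)\,\rd\xi,\\
k_j(t)&=\int_0^te^{-\Lambda(t-\xi)}\big[\lambda_j(k_{j-1}+\psi_j)(\xi)+(\Lambda-\lambda_j)k_j(\xi)\big]\rd\xi .
\end{align*}
For $s\ge\tau(\lambda_j)$, by \eqref{shift}, \eqref{K} and the induction hypothesis,
\[
\|T_su_\xi-T_sv_\xi\|_\infty\le k_{j-1}(\xi)+K(s)\,n_{j-1}(\xi)^\gamma\le(k_{j-1}+\psi_j)(\xi),
\]
so that $N\big(T_su_\xi-T_sv_\xi,(k_{j-1}+\psi_j)(\xi)\big)=0$. For every $s$, \eqref{level} gives $N(T_su_\xi-T_sv_\xi,k_j(\xi))\le n_j(\xi)$. Apply Jensen's inequality for $N$ to the two integral formulas, using the first fact for $\nu'$ and the second for $\nu''$. We find
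\[
e^{\Lambda t}n_j(t)\le M+(\Lambda-\lambda_j)\int_0^te^{\Lambda\xi}n_j(\xi)\,\rd\xi .
\]
Gronwall's lemma gives $n_j(t)\le Me^{-\lambda_jt}$.
\end{proof}

\begin{thm}\label{ultra}(Ultracontractivity of subordinated semigroups).
Assume {\rm(a)} or {\rm(b)}, with $\nu$ of infinite mass. Let $\{T_t\}$ be Markov and satisfy \eqref{K}. Then, for $t>0$, $u\in\rL^2$ and $v\in V$,
\[
\|T^f_tu-T^f_tv\|_\infty\le4\,\|u-v\|_\ell^\gamma\int_1^\infty K\big(\tau(y/t)\big)e^{-\gamma_0y/4}\,\rd y .
\]
In particular, if $K(s)=Cs^{-a}$ and $f(x)=x^\alpha$, the right side equals $C't^{-a/\alpha}\|u-v\|_\ell^\gamma$.
\end{thm}
\begin{proof}
Fix $t$, assume that the right side is finite, and use Lemma \ref{levels} with the constants $\lambda_j=2^j/t$, $j\ge0$. For $0\le b<\lambda$, the solution of $k'(\xi)=\lambda(e^{-b\xi}-k(\xi))$, $k(0)=0$, is at most $(1-b/\lambda)^{-1}e^{-b\xi}$. By linearity and induction,
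\[
k_j\le\sum_{i=0}^j\psi_i\prod_{n=i}^j\Big(1-\frac{\gamma_0\lambda_{i-1}}{\lambda_n}\Big)^{-1}.
\]
The product is $1$ for $i=0$, and at most $\prod_{n\ge1}(1-2^{-n})^{-1}\le4$ otherwise. Since $1\le4e^{-\gamma_0/2}$, we get for all $j$
\[
k_j(t)\le k_*:=4M^\gamma\sum_{i\ge0}K\big(\tau(2^i/t)\big)e^{-\gamma_02^{i-1}} .
\]
Thus $\|[T^f_tu-T^f_tv]_{k_*}\|_\ell\le Me^{-2^j}$ for all $j$, which means $\|T^f_tu-T^f_tv\|_\infty\le k_*$. As $K\circ\tau$ is nondecreasing, the $i$-th term of the sum is at most the part of the stated integral over $[2^i,2^{i+1}]$. For $f(x)=x^\alpha$ one has $\tau(\lambda)=(\Gamma(1-\alpha)\lambda)^{-1/\alpha}$.
\end{proof}

\begin{rem}
Let $K(s)=Cs^{-a}$ and suppose that $\nu([s,\infty))/\log(1/s)\to\infty$ as $s\to0$. Then $1/\tau(\lambda)=e^{o(\lambda)}$, so the bound is finite for every $t>0$. A finite positive limit is not enough. Indeed, for $f(x)=\log(1+x)$ the limit is $1$, and the heat semigroup of $\mathbb R^n$ gives $T^f_t=(1-\Delta)^{-t}$, which is unbounded from $\rL^1$ to $\rL^\infty$ when $t\le n/2$.
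\end{rem}

\section{Nash and Sobolev inequalities for subordinated generators}
Let $\{T_t\}$ be Markov. For $f(x)=x^\alpha$, $0<\alpha<1$, we write $A^\alpha=f(A)$ and $T^\alpha_t=T^f_t$. We also set $A^1=A^\circ$ and $T^1_t=T_t$. For $\alpha<1$ and any $u\in\rL^2$ define
\[
Q_\alpha(u)=\int_0^\infty(u,u-T_su)\,\nu(\rd s)\in[0,\infty].
\]
The integrand is nonnegative, so $Q_\alpha(u)=(A^\alpha u,u)$ on $D(A^\alpha)$ by monotone convergence. Given $\kappa,\delta>0$ with $\alpha\delta<1$, put
\[
q=2+\alpha(\kappa-\delta)>1,\qquad q^*=\frac q{1-\alpha\delta}>2 .
\]

The first bound below is proved as in the linear case \cite{SW}. Nash inequalities are usually upgraded to Sobolev inequalities through truncation properties of the energy, which are not evident for $Q_\alpha$. We use \eqref{level} instead. The final absorption step is borrowed from the proof of the fractional Sobolev inequality by Savin and Valdinoci, presented in \cite[Section 6]{DPV}.

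\begin{lem}\label{sob}
Let $\{T_t\}$ be Markov and $(\kappa,\delta)$-smoothing, and let $0<\alpha<1$. Then
\[
\|u\|_2^{2+2\alpha\kappa}\le C\,Q_\alpha(u)\,\|u\|_1^{\alpha(\kappa+\delta)},\qquad u\in\rL^1\cap\rL^2 .
\]
If $\alpha\delta<1$, then for all $u\in\rL^2$
\begin{equation}\label{lorentz}
c\,\|u\|_{q^*}^q\le\int_0^\infty m\{|u|>k\}^{q/q^*}k^{q-1}\,\rd k\le C\,Q_\alpha(u).
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{nash}(ii), $(u,u-T_su)\ge\frac12\|u\|_2^2$ for $s\ge t_u$. Hence $Q_\alpha(u)\ge c\,\|u\|_2^2\,t_u^{-\alpha}$, which is the first claim.

The left inequality in \eqref{lorentz} is the embedding of the Lorentz space $\rL^{q^*,q}$ in $\rL^{q^*}$. For the right one put $\theta=\alpha\delta$ and $\Phi(k)=\|[u]_k\|_1\le\|u\|_2^2/k$. We have
\[
(u,u-T_su)\ge\tfrac12\|u\|_2^2-\tfrac12\|T_su\|_2^2=\int_0^\infty\big(\Phi(k)-\|[T_su]_k\|_1\big)\,\rd k ,
\]
and the integrand is nonnegative by \eqref{level}. By \eqref{shift},
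\[
\|T_su\|_\infty\le k/2+C\big(\Phi(k/2)^\delta/s\big)^{1/\kappa},
\]
so $[T_su]_k=0$ as soon as $s\ge C\Phi(k/2)^\delta k^{-\kappa}$. Tonelli's theorem gives
\[
Q_\alpha(u)\ge cJ,\qquad J:=\int_{\{\Phi>0\}}\Phi(k)\,\Phi(k/2)^{-\theta}k^{\alpha\kappa}\,\rd k .
\]
The integral $I_R=\int_0^R\Phi(k)^{1-\theta}k^{\alpha\kappa}\,\rd k$ is finite for $R<\infty$. By H\"older's inequality,
\[
I_R\le J^{1-\theta}\Big(\int_0^R\Phi(k/2)^{1-\theta}k^{\alpha\kappa}\,\rd k\Big)^\theta\le J^{1-\theta}\big(2^{1+\alpha\kappa}I_R\big)^\theta .
\]
Hence $I_R\le CJ$ for all $R$. To conclude, note that $\Phi(k)\ge k\,m\{|u|>2k\}$, that $1-\theta=q/q^*$ and that $1-\theta+\alpha\kappa=q-1$.
\end{proof}

For the converse implications we need a substitute for the spectral theorem.

\begin{lem}\label{moment}
Let $\{T_t\}$ be a gradient flow and $0<\alpha<1$. There is a constant $C$ such that, with $R(u)=C\,\E(u)^\alpha\|u\|_2^{2-2\alpha}$,
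\[
Q_\alpha(u/2)\le R(u),\qquad\|u-T^\alpha_tu\|_2^2\le2tR(u),\qquad u\in\rL^2,\ t>0 .
\]
\end{lem}
\begin{proof}
Let $\E(u)<\infty$ and $\|v\|_2\le\|u\|_2$. Expanding the square and using \eqref{evi},
\[
2(v-T_sv,u-v)\le\|T_sv-u\|_2^2-\|v-u\|_2^2\le2s\,\E(u).
\]
Together with the Cauchy--Schwarz inequality this gives
\[
(v-T_sv,u-v)\le\min\{s\,\E(u),\,4\|u\|_2^2\}.
\]
The $\nu$-integral of the right side has the form $R(u)$. The choice $v=u/2$ proves the first bound.

If also $v\in D(A^\alpha)$, integration against $\nu_\eps\le\nu$ gives in the limit $(A^\alpha v,u-v)\le R(u)$. The same holds with $T^\alpha_tv$ in place of $v$, since $\|T^\alpha_tv\|_2\le\|v\|_2$. Hence $\frac{\rd}{\rd t}\|u-T^\alpha_tv\|_2^2\le2R(u)$ a.e. Integrate, take $v=(I+\lambda A^\alpha)^{-1}u$ and let $\lambda\to0$.
\end{proof}

\begin{thm}\label{main}(Equivalence of smoothing, Nash and Sobolev inequalities).
Let $\{T_t\}$ be a Markov gradient flow and let $\kappa,\delta>0$. For $\alpha\in(0,1]$ consider the following properties, the last one only when $\alpha<\min\{1,1/\delta\}$.
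\begin{itemize}
\item[$({\rm H}_\alpha)$] $\{T^\alpha_t\}$ is $(\alpha\kappa,\alpha\delta)$-smoothing from $\rL^\ell$ to $\rL^r$ for one pair $1\le\ell<r\le\infty$.
\item[$({\rm U}_\alpha)$] $\|T^\alpha_tu\|_\infty\le C\,t^{-1/(\alpha\kappa)}\|u\|_1^{\delta/\kappa}$ for all $t>0$ and $u\in\rL^1\cap\rL^2$.
\item[$({\rm N}_\alpha)$] $\|u\|_2^{2+2\alpha\kappa}\le C\,(A^\alpha u,u)\,\|u\|_1^{\alpha(\kappa+\delta)}$ for all $u\in D(A^\alpha)\cap\rL^1$.
\item[$({\rm S}_\alpha)$] $\|u\|_{q^*}^q\le C\,(A^\alpha u,u)$ for all $u\in D(A^\alpha)$.
\end{itemize}
If one of these properties holds for one value of $\alpha$, then all of them hold for all values of $\alpha$ in their range, and so does \eqref{lorentz}.
\end{thm}
\begin{proof}
By Theorem \ref{phillips} and Lemma \ref{markov}, $\{T^\alpha_t\}$ is a Markov semigroup whose generator has principal section $A^\alpha$. So Lemmas \ref{extra} and \ref{nash}(i) give $({\rm N}_\alpha)\Rightarrow({\rm H}_\alpha)\Leftrightarrow({\rm U}_\alpha)$. By Lemmas \ref{nash}(iii) and \ref{sob}, $({\rm U}_1)$ implies every $({\rm N}_\alpha)$, every $({\rm S}_\alpha)$ and \eqref{lorentz}. H\"older's inequality
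\[
\|u\|_2^{2+2\alpha\kappa}\le\|u\|_{q^*}^q\|u\|_1^{\alpha(\kappa+\delta)}
\]
shows that $({\rm S}_\alpha)\Rightarrow({\rm N}_\alpha)$.

It remains to prove $({\rm U}_\alpha)\Rightarrow({\rm N}_1)$ for $\alpha<1$. Let $0\ne u\in D(A)\cap\rL^1$. Apply Lemma \ref{nash}(ii) to $\{T^\alpha_t\}$, with $t=C\|u\|_1^{\alpha(\kappa+\delta)}\|u\|_2^{-2\alpha\kappa}$, and then Lemma \ref{moment}:
\[
\tfrac14\|u\|_2^2\le\|u-T^\alpha_tu\|_2^2\le C\,\|u\|_2^2\Big(\E(u)\,\|u\|_1^{\kappa+\delta}\,\|u\|_2^{-2-2\kappa}\Big)^\alpha .
\]
Since $\E(u)\le(A^\circ u,u)$, this gives $({\rm N}_1)$.
\end{proof}

We finally return to the setting of \cite{CG}. Let $p>2$ and $0<d<\infty$. Following \cite[Definition 2.1 and Corollary 3.1]{CG}, we call $\{T_t\}$ \emph{hypercontractive of dimension $d$} if
\begin{equation}\label{hyper}
\|T_tu\|_{r(t)}\le k(t)\|u\|_2^{\beta(t)},\qquad u\in\rL^2,\ 0\le t<t_1,
\end{equation}
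for some $t_1>0$ and positive $C^1$ functions $r,\beta,k$ with $r(0)=2$, $\dot r>0$, $\beta(0)=k(0)=1$, $\dot\beta(0)<0$ and
\[
d=\frac{-4p\,\dot\beta(0)}{(p-2)\big(\dot r(0)+2\dot\beta(0)\big)} .
\]

\begin{cor}\label{homog}
Let $\{T_t\}$ be a Markov gradient flow with $\E(\lambda u)=\lambda^p\E(u)$ for all $\lambda>0$, where $p>2$. Put $\delta=p/d$ and $\kappa=p-2+\delta$. The following are equivalent.
\begin{itemize}
\item[(i)] $\{T_t\}$ is hypercontractive of dimension $d$.
\item[(ii)] For one $\alpha\in(0,1]$, one $r\in(2,\infty]$ and one time $t_0>0$,
\[
\|T^\alpha_{t_0}u\|_r\le C\|u\|_2^\gamma\quad\text{for all }u\in\rL^2,\qquad\gamma=\frac2r+\Big(1-\frac2r\Big)\frac{2\delta}{\kappa+\delta}.
\]
\item[(iii)] The properties of Theorem \ref{main} hold. Here $({\rm U}_\alpha)$ is \eqref{introU} and $({\rm S}_\alpha)$ is \eqref{introS}.
\end{itemize}
\end{cor}
\begin{proof}
Lemma \ref{extra} gives (iii)$\Rightarrow$(ii). For the converse, recall from \cite[Section 5]{CG} that $T_s(\lambda u)=\lambda T_{\lambda^{p-2}s}u$. It follows that $B_\eps(\lambda u)=\lambda^{1+\alpha(p-2)}B_{\eps\lambda^{p-2}}u$. So $A^\alpha$ is homogeneous on its whole domain, and $T^\alpha_t(\lambda u)=\lambda T^\alpha_{\lambda^{\alpha(p-2)}t}u$. Choosing $\lambda^{\alpha(p-2)}=t/t_0$, we get from (ii)
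\[
\|T^\alpha_tu\|_r\le C\lambda^{\gamma-1}\|u\|_2^\gamma=C'\,t^{-\frac{1-2/r}{\alpha(\kappa+\delta)}}\|u\|_2^\gamma ,
\]
which is $({\rm H}_\alpha)$ with $\ell=2$.

In the two remaining implications we use the formula for $d$ in the equivalent form
\begin{equation}\label{dim}
\frac{\dot r(0)}{2|\dot\beta(0)|}=\frac{\kappa+\delta}{p-2}.
\end{equation}

(i)$\Rightarrow$(iii). This is the scaling argument of \cite[Section 2]{CG}. Let $0\ne u\in D(A)\cap\rL^1$ and $\vartheta(t)=r(t)/(2r(t)-2)$. By H\"older's inequality and \eqref{hyper},
\[
\|T_tu\|_2\le\|u\|_1^{1-\vartheta(t)}\big(k(t)\|u\|_2^{\beta(t)}\big)^{\vartheta(t)},
\]
with equality at $t=0$. Taking logarithmic derivatives at $t=0$,
\[
\frac{(A^\circ u,u)}{\|u\|_2^2}\ge\frac{\dot r(0)}2\log\frac{\|u\|_2}{\|u\|_1}+|\dot\beta(0)|\log\|u\|_2-\dot k(0).
\]
Replacing $u$ by $\lambda u$ multiplies the left side by $\lambda^{p-2}$ and adds $|\dot\beta(0)|\log\lambda$ to the right side. Choose $\lambda$ so that the right side becomes $1$. By \eqref{dim} we get $(A^\circ u,u)\ge c\,\|u\|_2^p\,(\|u\|_2/\|u\|_1)^{\kappa+\delta}$, which is $({\rm N}_1)$.

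(iii)$\Rightarrow$(i). Fix $\alpha<\min\{1,1/\delta\}$, and note that $q>2$. Lemmas \ref{sob} and \ref{moment} give $\|v\|_{q^*}^q\le C_0\,\E(v)^\alpha\|v\|_2^{2-2\alpha}$ for all $v$. For $0\le t<1$ put
\[
\frac1{r(t)}=\frac{1-t}2+\frac t{q^*},\qquad\beta(t)=1-t+\frac{2t}q,\qquad a=\frac{\alpha t}q,\qquad b=\frac{\beta(t)}2-a>0 .
\]
Let $t>0$ and $v=T_tu$. Then
\[
\|v\|_{r(t)}\le\|v\|_2^{1-t}\|v\|_{q^*}^t\le C_0^{t/q}\,\E(v)^a\|v\|_2^{2b}.
\]
Inequality \eqref{evi}, with $0$ as comparison point, gives $2t\,\E(v)+\|v\|_2^2\le\|u\|_2^2$. The weighted arithmetic-geometric mean inequality gives $x^ay^b\le(\frac a{a+b})^a(x+y)^{a+b}$ for $x,y\geq0$. Hence
\[
\E(v)^a\|v\|_2^{2b}\le\Big(\frac{\alpha}{q\beta(t)}\Big)^a\|u\|_2^{\beta(t)}\le\|u\|_2^{\beta(t)},
\]
since $q\beta(t)\ge2$. This is \eqref{hyper} with $k(t)=C_0^{t/q}$. Finally, $\dot r(0)=2\alpha(\kappa+\delta)/q$ and $\dot\beta(0)=-\alpha(p-2)/q$, so \eqref{dim} holds.
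\end{proof}

\begin{ex}
For the $p$-Laplacian on $\mathbb R^d$ with $p>2d/(d+1)$, property $({\rm N}_1)$ with $\delta=p/d$ and $\kappa=p-2+\delta$ is a Gagliardo--Nirenberg inequality. By Theorem \ref{main}, \eqref{introU} holds in this whole range, including the singular exponents $p<2$, and so does \eqref{introS} when $\alpha p<d$.
\end{ex}

\begin{rem}
Since Theorem \ref{main} is an equivalence, no loss occurs in the exponents when passing from $A$ to $A^\alpha$. They agree with the dimension $dq/(\alpha p)$ stated in \cite[Remark 5.7]{CG}. They differ from those printed in \cite[Theorem 5.6]{CG}, where the two sides have different degrees of homogeneity; $({\rm N}_\alpha)$ is the corrected form of that inequality.
\end{rem}

\begin{rem}
The implications from $({\rm U}_1)$ to the properties with $\alpha<1$ hold for every Markov semigroup, as the proof shows. The gradient structure cannot be omitted in the converse. For the translations of $\mathbb R$, $T^\alpha_t$ is convolution with $g_t$. So $({\rm U}_\alpha)$ holds with $\kappa=\delta=1$ for every $\alpha<1$, while $({\rm U}_1)$ fails.
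\end{rem}

\end{document}
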